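\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TSS}{\textsc{Target Set Selection}\xspace}
\newcommand{\MAJ}{\textsc{Majority Target Set Selection}\xspace}

\title{Target Set Selection on Cographs and Other Dense Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\TSS asks for a smallest set of vertices from which activation spreads to a whole graph, where a vertex becomes active once the number of its active neighbors reaches its threshold. Dvořák, Knop, and Toufar proved that for majority thresholds the problem is W[1]-hard parameterized by the modular-width.

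We prove that it is NP-hard already on cographs, the graphs of least possible modular-width. It is also NP-hard on interval graphs. On the graphs that belong to both classes we solve it in polynomial time, even for arbitrary thresholds.

For arbitrary thresholds and neighborhood diversity $k$ we prove W[2]-hardness, and we show that the $O(n^k)$ exhaustive search cannot be improved to $O(n^{k-1-\varepsilon})$ without an exponential speed-up for CNF-SAT. The parameterization by the twin cover number is equivalent to $k$-SUM. Finally, the majority version is W[1]-hard parameterized by the cluster vertex deletion number.
\end{abstract}

\section{Introduction}

Consider a graph $G=(V,E)$ with $n$ vertices and thresholds $f\colon V\to\N$. A set $S_0=S\subseteq V$ of \emph{seeds} starts the \emph{activation process}
\[
 S_{i+1}=S_i\cup\{v\in V: |N(v)\cap S_i|\ge f(v)\}.
\]
If every vertex is eventually active, $S$ is a \emph{target set}.

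\begin{center}
\fbox{\parbox{.9\textwidth}{\TSS\\
\emph{Input:} A graph $G$, thresholds $f$, and a budget $b\in\N$.\\
\emph{Task:} Decide whether some target set has at most $b$ vertices.}}
\end{center}
The special case $f(v)=\lceil \deg(v)/2\rceil$ is called \MAJ.

\paragraph{Motivation.}
The process is a standard model of influence in social networks~\cite{KKT}. On graphs of bounded tree-width the problem is polynomial for all thresholds~\cite{BHLN}. It is natural to ask whether the same holds for dense graphs with an equally simple recursive structure.

\subsection{Previous Results}

\TSS is polynomial on complete graphs, fixed-parameter tractable (FPT) for the vertex cover number, and NP-hard on split graphs~\cite{NNUW}. On graphs of bounded clique-width it is polynomial if the thresholds are bounded~\cite{Hartmann} or if the number of rounds is bounded~\cite{CCGMV}.

The closest work is by Dvořák, Knop, and Toufar~\cite{DKT}. They solve \MAJ in FPT time for the neighborhood diversity and for the twin cover number. They prove W[1]-hardness of the general problem for these two parameters, and of the majority version for the modular-width. In all three hard cases they exclude running time $\varphi(k)n^{o(k/\log k)}$ under the Exponential Time Hypothesis (ETH). These results leave room for a polynomial algorithm for each fixed modular-width. We know of no earlier NP-hardness proof for any fixed modular-width or clique-width.

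Two further cases were open. For the cluster vertex deletion number, the general problem is W[1]-hard~\cite{CNNW}, but the majority version was unresolved~\cite{CNNW,DKT}. On interval graphs, bounded thresholds are tractable~\cite{BEPR}, while both majority and unrestricted thresholds are listed as open in~\cite{DKS}.

Refutations of ETH were announced in 2026; see~\cite{KPSXZ} for a discussion. None of our results relies on ETH.

\subsection{Our Results}

Our main result strengthens the modular-width theorem of~\cite{DKT} from W[1]-hardness to NP-hardness at the smallest value of the parameter.

\begin{theorem}\label{thm:cograph}
\MAJ is NP-hard on cographs.
\end{theorem}

Hence, unless $\mathrm{P}=\mathrm{NP}$, there is no algorithm with running time $n^{\varphi(k)}$ for any function $\varphi$, where $k$ is the modular-width, the restricted modular-width of~\cite{DKT}, or the clique-width. The same method settles the case of interval graphs.

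\begin{theorem}\label{thm:interval}
\MAJ is NP-hard on interval graphs.
\end{theorem}

The intersection of the two classes is the class of trivially perfect graphs. There the problem is easy for all thresholds.

\begin{theorem}\label{thm:tp}
\TSS is solvable in time $O(n^3)$ on trivially perfect graphs.
\end{theorem}

For the neighborhood diversity we raise the hardness from W[1] to W[2] and determine the exponent of the running time to within one.

\begin{theorem}\label{thm:nd}
\TSS is W[2]-hard parameterized by the neighborhood diversity. For fixed $k\ge4$, it is solvable in time $O(n^k)$ on graphs of neighborhood diversity at most $k$. An algorithm for these graphs with running time $O(n^{k-1-\varepsilon})$, where $0<\varepsilon\le1$, would decide CNF formulas with $N$ variables and $m$ clauses of any width in time $2^{(1-\varepsilon/(k-1))N}m^{O(1)}$.
\end{theorem}

The nonexistence of such an algorithm for unbounded clause width is among the hypotheses listed in~\cite{KPSXZ} as not known to be ruled out.

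For the twin cover number we prove an unconditional equivalence. In $k$-SUM we are given $k$ lists, each of at most $L$ integers from $[0,L^k)$, and we ask whether one can pick a number from each list so as to obtain a given sum.

\begin{theorem}\label{thm:tc}
\TSS parameterized by the twin cover number and $k$-SUM reduce to each other by FPT Turing reductions that increase the parameter linearly and the size polynomially. Thus the former is solvable in time $\varphi(k)n^{o(k)}$ for some $\varphi$ if and only if the latter is solvable in time $\psi(k)L^{o(k)}$ for some $\psi$.
\end{theorem}

Finally, the FPT algorithm of~\cite{DKT} for the twin cover number does not extend to the cluster vertex deletion number unless $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{theorem}\label{thm:cvd}
\MAJ is W[1]-hard parameterized by the cluster vertex deletion number.
\end{theorem}

\section{Preliminaries}

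We write $\N=\{0,1,\dots\}$ and $[m]=\{1,\dots,m\}$.

\paragraph{Graph Classes.}
The \emph{join} of two graphs is their disjoint union together with all edges between them. \emph{Cographs} are built from single vertices by disjoint unions and joins. The \emph{modular-width}~\cite{GLO} measures the size of the substitutions needed in addition to these two operations, and cographs need none. \emph{Trivially perfect} graphs are built from the graph with no vertices by disjoint unions and by adding universal vertices. They are exactly the cographs that are interval graphs~\cite{BLS}.

\paragraph{Parameters.}
Vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. The \emph{neighborhood diversity}~\cite{Lampis} is the number of classes of twins, called \emph{types}. The \emph{cluster vertex deletion number} is the least size of a set $T$ such that $G-T$ is a disjoint union of cliques. If each of these cliques consists of twins of $G$, then $T$ is a \emph{twin cover}. A smallest twin cover can be found in FPT time~\cite{Ganian}.

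\paragraph{Activation.}
A set $S$ is a target set if and only if $V\setminus S$ can be ordered so that every vertex $v$ has at least $f(v)$ neighbors that are seeds or precede it. So we may activate vertices in any convenient order. Supersets of target sets are target sets. Call $X\subseteq V$ \emph{closed} if every $v\notin X$ has fewer than $f(v)$ neighbors in $X$. The following facts are standard.

\begin{observation}\label{obs:closed}
No target set is contained in a closed set $X\ne V$.
\end{observation}

\begin{observation}\label{obs:twins}
Let $S$ be a target set, and let $u\in S$ and $v\notin S$ be twins with $f(u)\le f(v)$. Then $(S\setminus\{u\})\cup\{v\}$ is a target set.
\end{observation}

The first holds because the process never leaves a closed set. For the second, put $u$ in the place of $v$ in the order.

Given a set $X$ of active vertices, let $\beta(Y)=|Y\cap X|-|Y\setminus X|$, and call $\beta(N(v))$ the \emph{balance} of $v$. Under majority thresholds, $v$ can be activated exactly when its balance is nonnegative.

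\section{Positive Results}

\subsection{Trivially Perfect Graphs}

Let $F$ be an induced subgraph of $G$, let $R\subseteq V(F)$, and let $h\in\N$. Run the process in $F$ from $R$ with all thresholds lowered by $h$; we call $h$ the \emph{discount}. Let $a_F(R,h)$ be the final number of active vertices. It is nondecreasing in $h$. We call $R$ an \emph{$h$-target set} of $F$ if $a_F(R,h)=|V(F)|$.

Suppose $x$ is universal in $F$, and put $F'=F-x$ and $R'=R\setminus\{x\}$. Then $x$ ends up active if and only if $x\in R$ or $f(x)\le h+a_{F'}(R',h)$. Moreover,
\begin{equation}\label{eq:univ}
 a_F(R,h)=\begin{cases}1+a_{F'}(R',h+1)&\text{if $x$ ends up active,}\\ a_{F'}(R',h)&\text{otherwise.}\end{cases}
\end{equation}

We define a set $S^*(F,H)$ greedily along the construction of $F$. It is empty if $F$ has no vertices. For a disjoint union it is the union of the sets of the parts, with the same $H$. If $F$ arises from $F'$ by adding a universal vertex $x$, let $S'=S^*(F',H+1)$ and put
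\[
 S^*(F,H)=\begin{cases}S'&\text{if } f(x)\le H+a_{F'}(S',H),\\ S'\cup\{x\}&\text{otherwise.}\end{cases}
\]
By induction and~\eqref{eq:univ}, $S^*(F,H)$ is an $H$-target set. The next lemma says that it is a smallest one, and that additional seeds are never worth more than the same amount of discount.

\begin{lemma}\label{lem:greedy}
Let $S^*=S^*(F,H)$, let $S$ be an $H$-target set of $F$, and let $e=|S|-|S^*|$. Then $e\ge0$, and $a_F(S,h)\le a_F(S^*,h+e)+e$ for all $h\in\N$.
\end{lemma}

\begin{proof}
We use induction on the construction of $F$. The graph with no vertices is trivial. For a disjoint union, the differences $e_i$ in the parts are nonnegative and sum to $e$. We add the inequalities for the parts and use $e_i\le e$.

Now let $x,F',S'$ be as above. By~\eqref{eq:univ}, $S\setminus\{x\}$ is an $(H+1)$-target set of $F'$. Write
\[
 \alpha(h)=a_{F'}(S',h),\qquad \gamma(h)=a_{F'}(S\setminus\{x\},h),\qquad e'=|S\setminus\{x\}|-|S'|.
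\]
By induction, $e'\ge0$ and $\gamma(h)\le\alpha(h+e')+e'$ for all $h$. So if $x\notin S$ and $S$ activates $x$ with discount $h$, then
\begin{equation}\label{eq:x}
 f(x)\le h+\gamma(h)\le (h+e')+\alpha(h+e').
\end{equation}

\emph{Case 1: $x$ lies in both or in neither of $S$ and $S^*$.} Here $e=e'$. Suppose $x$ ends up active from $S$ with discount $h$. Then it ends up active from $S^*$ with discount $h+e$, either as a seed or by~\eqref{eq:x}. Hence
\[
 a_F(S,h)=1+\gamma(h+1)\le 1+\alpha(h+e+1)+e=a_F(S^*,h+e)+e.
\]
Otherwise $a_F(S,h)=\gamma(h)\le\alpha(h+e)+e\le a_F(S^*,h+e)+e$.

\emph{Case 2: $x\in S\setminus S^*$.} Here $e=e'+1$, and
\[
 a_F(S,h)=1+\gamma(h+1)\le\alpha(h+e)+e\le a_F(S^*,h+e)+e.
\]

\emph{Case 3: $x\in S^*\setminus S$.} Here $e=e'-1$ and $f(x)>H+\alpha(H)$. If $S$ activates $x$ with discount $h$, then~\eqref{eq:x} forces $h+e'>H$, that is, $h+e\ge H$. This applies to $h=H$, so $e\ge0$. For every such $h$ it also gives $a_F(S^*,h+e)=|V(F)|$, and the inequality holds. For all other $h$,
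\[
 a_F(S,h)=\gamma(h)\le\alpha(h+e+1)+e+1=a_F(S^*,h+e)+e.\qedhere
\]
\end{proof}

Thus $S^*(G,0)$ is a minimum target set. Computing it takes one simulation of the process per vertex, each in time $O(n^2)$. This proves Theorem~\ref{thm:tp}.

\subsection{Neighborhood Diversity}

Fix $k\ge2$. The types can be found in time $O(n^2)$. We may assume $b\le n$ and look for exactly $b$ seeds. By Observation~\ref{obs:twins}, the seeds in each type may be taken to have the largest thresholds. This leaves at most $(n+1)^{k-1}$ candidates. All inactive vertices of a type have equally many active neighbors. So a candidate can be tested in time $O(n)$ by keeping, for each type, the number of its active vertices and a pointer to its inactive vertex of least threshold. This gives the algorithm of Theorem~\ref{thm:nd}.

\subsection{Twin Cover}\label{sec:tcalg}

We reduce \TSS to $k$-SUM. Let $T$ be a twin cover of size $k$, and let $K_1,K_2,\dots$ be the cliques of $G-T$, each sorted by nonincreasing threshold. By Observation~\ref{obs:twins}, we may assume that the seeds form an initial segment of every clique. Let $\mu_j$ be the least length of an initial segment that, together with $T$, activates $K_j$. We reject if $b<\sum\mu_j$ and accept if $b\ge k+\sum\mu_j$. (These bounds are used in~\cite{DKT} for uniform thresholds.) Otherwise fewer than $k$ extra seeds remain to be placed.

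Guess the set $T_0$ of seeds in $T$, the order $v_1,\dots,v_d$ in which the rest of $T$ is activated, and positive integers $e_1,\dots,e_r$ with $|T_0|+\sum e_i\le b-\sum\mu_j$. The number of guesses depends only on $k$. We must find indices $j_1<\dots<j_r$ such that giving $e_i$ extra seeds to $K_{j_i}$ works; only cliques with enough room are allowed.

Put $T_\ell=T_0\cup\{v_1,\dots,v_\ell\}$. Make $T_{\ell-1}$ and the first $\mu_j+e$ vertices of $K_j$ active, and run the process inside $K_j$. Let $a_\ell(j,e)$ be the resulting number of active neighbors of $v_\ell$ in $K_j$. Then $v_\ell$ can be activated in its turn if and only if
\[
 \sum_{i=1}^r\bigl(a_\ell(j_i,e_i)-a_\ell(j_i,0)\bigr)\ge f(v_\ell)-|N(v_\ell)\cap T_{\ell-1}|-\sum_j a_\ell(j,0).
\]
Once $T$ is active, all cliques are activated.

Together with $j_{i+1}-j_i\ge1$ we have at most $2k$ inequalities. Each left side has at most $k$ terms in $[-n,n]$, and each term depends on a single $j_i$. After adding $n$ to every term, an inequality reads $\Sigma\ge t$ with $0\le\Sigma\le 2kn$. We may assume $0\le t\le2kn$, as otherwise it is always true or always false. It is then equivalent to $\Sigma+y=t+2kn$ for some $y\in\{0,\dots,2kn\}$. Use these equations as digits in base $L=4kn+1$, so that no carries occur. We obtain an instance of $3k$-SUM with one list for each $j_i$ and each slack variable $y$, padded by lists $\{0\}$.

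\section{Hardness}

The reductions of~\cite{DKT} spend a separate part of the graph on each constraint, so the parameter grows with the number of constraints. In Sections~\ref{sec:cograph}--\ref{sec:tc} we instead test the constraints one after another, using a single \emph{clock} joined to all gadgets. In the $i$-th phase, the number of active gadget vertices reveals whether the $i$-th constraint holds, and the clock advances only if it does. All gadget vertices belonging to that phase are then activated, so they add only a known constant to later tests.

Two ingredients have counterparts in~\cite{DKT}: reading a number with vertices of staggered thresholds, and confining the seeds by means of vertices that must see the entire budget.

\subsection{Modular-width}\label{sec:cograph}

We prove Theorem~\ref{thm:cograph} by a reduction from \textsc{Set Cover}. We are given $F_1,\dots,F_q\subseteq[m]$ and an integer $r$, and we ask whether at most $r$ of the sets cover $[m]$. We may assume that $m\ge1$, that $1\le r<q$, and that each element $i$ lies in $n_i\ge1$ sets.

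\subsubsection{Overview}

The graph is the join of two cographs $A$ and $B$. A vertex that has $d$ neighbors on its own side, all inactive, is activated when $\beta$ of the other side reaches $d$. So degrees can play the role of thresholds. The budget is $|A|/2$, and the process cannot start unless all of it is spent in $A$. A large clique in $A$ absorbs all but $r$ seeds. The remaining seeds choose the sets, and $B$ is the clock.

\subsubsection{Construction}

A \emph{staircase} consists of a linearly ordered clique, its \emph{core}, and an independent set of \emph{steps}. A step of \emph{depth} $d$ is adjacent to exactly the first $d$ core vertices. A staircase can be built by adding isolated and universal vertices, starting from the end of the core. Hence it is a cograph.

\paragraph{Set Gadgets.}
Put $h_i=2ri$ and $z=h_m+2r+m+2$. For $j\in[q]$, let $A_j$ be a staircase with $z$ core vertices and, for each $i\in F_j$, one step $y_{j,i}$ of depth $h_i+2$. If necessary, add one core vertex to $A_1$ so that $a=\sum_j|A_j|$ is odd.

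\paragraph{Sink.}
Let $K$ be a clique with $c=a-2r+2$ vertices, and let $A$ be the disjoint union of $K,A_1,\dots,A_q$. The budget is
\[
 b=|A|/2=(c-1)+r.
\]
As $q\ge2$, a vertex of $A_j$ has at most $a-z-1\le c-2$ neighbors in $A$.

\paragraph{Clock.}
The graph $B$ is a staircase whose steps form groups $I_0,\dots,I_{m+1}$. The steps in $I_i$ have depth $d_i$, where
\[
 d_0=0,\qquad d_1=2,\qquad d_{i+1}=4+2(n_1+\dots+n_{i-1})\quad(i\in[m]).
\]
The core has $d_{m+1}$ vertices. The group sizes are
\begin{align*}
 |I_1|&=(a+1)/2, & |I_i|&=r\quad(2\le i\le m),\\
 |I_{m+1}|&=|A|+|I_1|+\dots+|I_m|+1, & |I_0|&=|B\setminus I_0|-(c-1).
\end{align*}
The join $G$ of $A$ and $B$ is a cograph of polynomial size. We give it majority thresholds.

If the active vertices of $B$ are exactly $I_0\cup\dots\cup I_i$, then
\begin{equation}\label{eq:B}
 \beta(B)=-(c-1)\ \text{ for } i=0,\qquad \beta(B)=h_i\ \text{ for } i\in[m],\qquad \beta(B)>|A|\ \text{ for } i=m+1.
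\end{equation}
If $A$ contains exactly $b$ seeds, then $\beta(A)$ is twice the number of active non-seeds in $A$.

\subsubsection{Cover Gives Target Set}

\begin{lemma}
If at most $r$ sets cover $[m]$, then $G$ has a target set of size $b$.
\end{lemma}

\begin{proof}
Let $J$ index a cover by exactly $r$ sets. Seed $c-1$ vertices of $K$ and the first core vertex of each $A_j$ with $j\in J$. Then $\beta(A)=0$, so $I_0$ is activated. By~\eqref{eq:B}, the last vertex of $K$ now has balance $0$ and is activated. Then $\beta(A)\ge2$, and $I_1$ is activated.

Suppose $I_0,\dots,I_i$ are active for some $i\in[m]$. Every step $y_{j,i'}$ with $i'<i$ has balance at least $h_i-(h_{i'}+2)\ge0$. Some $j\in J$ has $i\in F_j$. The step $y_{j,i}$ is adjacent to a seed, so its balance is at least $h_i+2-(h_i+2)=0$. After these steps are activated,
\[
 \beta(A)\ge2(1+n_1+\dots+n_{i-1}+1)=d_{i+1},
\]
and $I_{i+1}$ is activated.

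Once $I_{m+1}$ is active, $\beta(B)>|A|$, and all of $A$ is activated. A core vertex of $B$ then has more than $2|A|$ active neighbors and fewer than $d_{m+1}\le2|A|$ inactive ones. So it is activated too.
\end{proof}

\subsubsection{Target Set Gives Cover}

\begin{lemma}
If $G$ has a target set $S$ with $|S|\le b$, then at most $r$ sets cover $[m]$.
\end{lemma}

\begin{proof}
We apply Observation~\ref{obs:closed} three times.

First suppose $|S\cap A|<b$. A vertex of $I_0$ has degree $2b$ and fewer than $b$ neighbors in $S$. Every other vertex of $G$ has degree greater than $2b$. So $S$ is closed, a contradiction. Hence $S\subseteq A$ and $|S|=b$.

Next suppose $|S\cap K|\ne c-1$, and let $X=S\cup I_0$. Then $\beta(A)=0$ and $\beta(B)=-(c-1)$. A vertex of $B\setminus I_0$ has neighbors in $B$, none of them active, so its balance is negative. A vertex of $A\setminus S$ has at most $c-2$ active neighbors in $A$, so its balance is negative as well. Thus $X$ is closed, a contradiction.

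Hence exactly $r$ seeds lie in the set gadgets. Let $J=\{j:S\cap A_j\ne\emptyset\}$, and suppose that $i\in[m]$ lies in no $F_j$ with $j\in J$. Let
\[
 X=S\cup K\cup\{y_{j,i'}:i'<i\}\cup I_0\cup\dots\cup I_i .
\]
Then $\beta(B)=h_i$ and $\beta(A)\le2(1+n_1+\dots+n_{i-1})=d_{i+1}-2$. Every vertex outside $X$ has negative balance:
\begin{itemize}
\item A step of $B$ has depth at least $d_{i+1}$ and no active neighbor in $B$.
\item A core vertex of $B$ has balance at most $|A|+|I_1|+\dots+|I_m|-|I_{m+1}|=-1$.
\item A core vertex of $A_j$ has balance at most $h_m+m+2r-(z-1)=-1$.
\item A step $y_{j,i'}$ with $i'>i$ has balance at most $h_i+2r-(h_{i'}+2)\le-2$.
\item A step $y_{j,i}$ lies in a gadget without seeds, so its balance is $h_i-(h_i+2)=-2$.
\end{itemize}
So $X$ is closed and $X\ne V$, a contradiction. Therefore $J$ indexes a cover, and $|J|\le r$.
\end{proof}

The two lemmas prove Theorem~\ref{thm:cograph}.

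\subsection{Interval Graphs}

We prove Theorem~\ref{thm:interval} by a reduction from 3-SAT with variables $x_1,\dots,x_N$ and clauses $1,\dots,m$, where $N,m\ge1$. This time the clock is a clique. Each variable gadget needs one seed, which can be placed at either of its two ends.

\subsubsection{Construction}

Put $h_i=4(m+i)$. The \emph{clock} is a clique $C=C_0\cup\dots\cup C_m$ with $|C_0|=14m+2$, $|C_i|=2$ for $0<i<m$, and $|C_m|=8m$. Thus $|C|=24m$. If exactly $C_0,\dots,C_{i-1}$ are active in $C$, where $i\in[m]$, then $\beta(C)=h_i$.

The gadget of $x_j$ has an ordered clique $Q_j$, its core, with $z=|C|+m+3$ vertices. For each literal $\ell\in\{x_j,\neg x_j\}$ and each clause $i$ it has a step $y_{\ell,i}$. The depth $d$ of this step is $h_i+2$ if $\ell$ occurs in clause $i$, and $h_i+4$ otherwise. The step is adjacent to the first $d$ core vertices if $\ell=x_j$, and to the last $d$ if $\ell=\neg x_j$. Since $2(h_m+4)\le z$, no core vertex sees steps of both literals. Let $A$ be the disjoint union of the gadgets, so $|A|=N(27m+3)$. Join $A$ to $C$.

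Add an independent set $D=D_1\supseteq\dots\supseteq D_m$ with
\[
 |D_i|=|A|-h_i-3-2N(2i-1).
\]
These numbers are positive and decreasing. Join $D_i$ to $C_i$ for each $i\in[m]$, and join $D$ to $C_0$. The budget is $b=|C_0|/2+N$. Finally, add an independent set $I$ of size $|A|+|C|+|D|+2b+1$, joined to $C_0$. All thresholds are majority thresholds.

The result is an interval graph. Within a gadget, represent the $t$-th core vertex by $[t,t+z]$. Represent the steps of depth $d$ by distinct points in $(d,d+1)$ for $x_j$ and in $(2z-d,2z-d+1)$ for $\neg x_j$. Shift the gadgets to disjoint parts of the positive half-line. Represent the vertices of $C_i$ by $[i-m-1,\infty)$. Use distinct points in $(-m-1,-m)$ for $I$ and in $(i-m-1,i-m)$ for $D_i\setminus D_{i+1}$, where $D_{m+1}=\emptyset$.

Suppose that $D$ is active, that exactly $C_0,\dots,C_{i-1}$ are active in $C$, and that $A$ has $N(2i-1)+t$ active vertices. Then a vertex of $C_i$ has balance
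\begin{equation}\label{eq:C}
 (h_i+1)+|D_i|+2N(2i-1)+2t-|A|=2t-2,
\end{equation}
and the vertices of $C_{i+1},\dots,C_m$ have smaller balance. Note that $N(2i-1)$ counts one seed per gadget plus all steps of the clauses before $i$.

\subsubsection{Assignment Gives Target Set}

Take a satisfying assignment. Seed half of $C_0$. In $Q_j$, seed the first vertex if $x_j$ is true and the last vertex otherwise. Then $I$ is activated, followed by $C_0$, and then by $D$, because $|C_0|>|C|/2$.

Suppose $C_0,\dots,C_{i-1}$ are active. The steps of earlier clauses have depth at most $h_i$ and are activated. So is $y_{\ell,i}$ for a true literal $\ell$ of clause $i$, since it has depth $h_i+2$ and is adjacent to a seed. By~\eqref{eq:C}, $C_i$ is activated.

When all of $C$ is active, all steps are activated. A non-seed among the first $h_1$ vertices of $Q_j$ sees $m$ steps and a seed. Its balance is at least $|C|+m+2-(z-1)=0$, so it is activated. The remaining core vertices then have balance at least $|C|+2h_1-(z-1)>0$.

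\subsubsection{Target Set Gives Assignment}

Let $S$ be a target set with $|S|\le b$. The set $V\setminus Q_j$ is closed, as $z-1>|C|+m$. So each $Q_j$ contains a seed. If $|S\cap C_0|<|C_0|/2$, then $S\cup(V\setminus(C_0\cup I))$ is closed by the choice of $|I|$. Hence $S$ consists of half of $C_0$ and exactly one vertex of each $Q_j$.

Make $x_j$ true if the seed of $Q_j$ is among its first $h_m+4$ vertices, and false otherwise. Then only steps of true literals can be adjacent to a seed of $A$. Suppose clause $i$ is false. Let $X$ consist of $S$, $I$, $D$, $C_0,\dots,C_{i-1}$, and all steps of the clauses before $i$. We check the vertices outside $X$.
\begin{itemize}
\item Clock vertices have negative balance by~\eqref{eq:C} with $t=0$.
\item A step either has depth at least $h_i+4$, or has depth $h_i+2$ and no active core neighbor. In both cases its balance is at most $-2$.
\item A core vertex has balance at most $h_m+m+2-(z-1)=h_m-|C|<0$.
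\end{itemize}
Thus $X$ is closed, a contradiction. This proves Theorem~\ref{thm:interval}.

\subsection{Neighborhood Diversity}

\subsubsection{Clock Gadget}

With arbitrary thresholds, a single clique can respond to the clock in any monotone way.

\begin{lemma}\label{lem:clock}
Let $b,p\ge1$, let $g_1,\dots,g_q\colon\{0,\dots,p+b-1\}\to\N$ be nondecreasing, and let $\theta_0,\dots,\theta_{p-1}\in\N$. Let $G$ be the join of an independent set $C$ of size $p+b$ with a disjoint union of cliques $K_1,\dots,K_q$, where $|K_j|=g_j(p+b-1)+b$. In polynomial time one can choose thresholds so that $G$ has a target set of size at most $b$ if and only if there are $s_0,\dots,s_q\in\N$ with sum $b$ and
\begin{equation}\label{eq:clock}
 \sum_{j=1}^q\bigl(s_j+g_j(i+s_0+s_j)\bigr)\ge\theta_i\qquad\text{for all }0\le i<p.
\end{equation}
\end{lemma}

\begin{proof}
Write $C=\{c_0,\dots,c_{p+b-1}\}$ and put $f(c_i)=\max\{\theta_{i'}:i'\le\min(i,p-1)\}$. Order each $K_j$. The \emph{level} $\lambda$ of its $\ell$-th vertex is the least $u$ with $g_j(u)\ge\ell$, or $p+b$ if there is no such $u$. The threshold of this vertex is $\lambda+\ell-1$. For $u<p+b$, the vertices of level at most $u$ are the first $g_j(u)$ vertices of $K_j$.

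Assume~\eqref{eq:clock}. Seed the last $s_0$ vertices of $C$ and the last $s_j$ vertices of each $K_j$. Suppose $c_0,\dots,c_{i-1}$ are active, where $i<p$, and put $u_j=i+s_0+s_j$. Each non-seed of $K_j$ has $u_j$ neighbors among these vertices and the seeds. So the first $g_j(u_j)$ vertices of $K_j$, which are not seeds, are activated one by one. By~\eqref{eq:clock} for the indices up to $i$, the vertex $c_i$ is activated. The rest of $C$ is activated together with $c_{p-1}$. Then each clique is activated in order, as all levels are at most $|C|$.

Conversely, let $S$ be a target set, enlarged to size exactly $b$. Put $s_0=|S\cap C|$ and $s_j=|S\cap K_j|$. Suppose~\eqref{eq:clock} fails for $i$, and define $u_j$ as before. Let $X$ consist of $S$, of $c_0,\dots,c_{i-1}$, and of the first $g_j(u_j)$ vertices of each $K_j$. Then $|X\cap C|\le i+s_0<|C|$, so $X\ne V$. A vertex of $C\setminus X$ has threshold at least $\theta_i$ and fewer than $\theta_i$ neighbors in $X$. If the $\ell$-th vertex of $K_j$ is not in $X$, then $\ell>g_j(u_j)$ and its level $\lambda$ exceeds $u_j$. It has at most $u_j+g_j(u_j)<\lambda+\ell-1$ neighbors in $X$. Hence $X$ is closed, a contradiction.
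\end{proof}

\subsubsection{Finishing the Reduction}

In \textsc{Colorful Set Cover} we are given sets $F_j(0),\dots,F_j(L-1)\subseteq\{0,\dots,m-1\}$ for each $j\in[q]$, where $q\ge2$. We must choose one set for each $j$ so as to cover all elements. Taking $q$ copies of one family gives \textsc{Set Cover} with solution size $q$, which is W[2]-hard~\cite{Cygan}.

Put $R=2qL$, $b=(q-1)R$, and $p=(m-1)(b+1)+1$. For $0\le e<m$ and $0\le u\le b$, write $v=\lfloor u/(q-1)\rfloor$ and define
\[
 g_j\bigl(e(b+1)+u\bigr)=e(R+1)+v+\mathbf{1}\bigl[e\in F_j(v\bmod L)\bigr].
\]
This function is nondecreasing: for fixed $e$ the indicator changes only when $v$ increases, and $v\le R$. Put $\theta_{e(b+1)}=qe(R+1)+b+R+1$, and let all other $\theta_i$ be $0$.

Let $s_0,\dots,s_q$ have sum $b$, and put $v_j=\lfloor(s_0+s_j)/(q-1)\rfloor$. Condition~\eqref{eq:clock} says that for every element $e$,
\begin{equation}\label{eq:cover}
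 \sum_{j=1}^q\mathbf{1}\bigl[e\in F_j(v_j\bmod L)\bigr]\ge 1+R+s_0-\sum_{j=1}^q v_j .
\end{equation}
We have $\sum_j v_j\le(b+(q-1)s_0)/(q-1)=R+s_0$. So~\eqref{eq:cover} implies that the sets $F_j(v_j\bmod L)$ form a cover.

Conversely, let $F_1(x_1),\dots,F_q(x_q)$ be a cover. Put $s_0=\sum_jx_j$ and $s_j=(q-1)(2L+x_j)-s_0$. Then $s_j\ge2(q-1)L-qL\ge0$, and $s_0+\dots+s_q=b$. Moreover, $v_j=2L+x_j$, so $\sum_jv_j=R+s_0$ and~\eqref{eq:cover} holds.

Lemma~\ref{lem:clock} thus yields an equivalent instance with at most $q+1$ types and $O(q^3mL)$ vertices. This proves W[2]-hardness.

For the lower bound we group variables as in Pătraşcu and Williams~\cite{PW}. Split the $N$ variables of a CNF formula into $q=k-1$ groups of size at most $\lceil N/q\rceil$. For each assignment to group $j$, include the set of clauses that it satisfies, repeating sets so that $L=2^{\lceil N/q\rceil}$. A colorful cover exists exactly when the formula is satisfiable. For fixed $k$ the graph has $n=O(m2^{N/q})$ vertices. Since $q-\varepsilon\ge2$, building it and solving it in time $O(n^{q-\varepsilon})$ takes $2^{(1-\varepsilon/q)N}m^{O(1)}$ time in total. Theorem~\ref{thm:nd} follows.

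\subsection{Twin Cover}\label{sec:tc}

In \textsc{Multidimensional Relaxed Subset Sum} (MRSS) we are given vectors $a^1,\dots,a^q,t\in\N^d$ in unary and an integer $r\in[q]$. We ask for $J\subseteq[q]$ with $|J|\le r$ and $\sum_{j\in J}a^j\ge t$ in every coordinate. Equivalently, we may require $|J|=r$.

We first reduce $k$-SUM to MRSS, guessing carries as in~\cite{ALW}. Write the numbers with $k$ digits in base $L$. There are at most $k^k$ choices for the carries, and each determines the required digit sums $\tau_1,\dots,\tau_k$. Discard the choices with some $\tau_\ell\notin[0,kL]$. A number with digits $x_1,\dots,x_k$ in list $j$ becomes the vector $(x_1,\dots,x_k,L-x_1,\dots,L-x_k)$ followed by the $j$-th unit vector of $\N^k$. The target is $(\tau_1,\dots,\tau_k,kL-\tau_1,\dots,kL-\tau_k,1,\dots,1)$, and $r=k$. The last $k$ coordinates force one number from each list. The others then force the digit sums to equal $\tau_1,\dots,\tau_k$.

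Next we apply Lemma~\ref{lem:clock} to an instance of MRSS, with $b=r$ and $p=2r+d$. Let $g_j(u)=0$ for $u\le r$ and $g_j(u)=1$ for $r<u\le2r$. Let $g_j(2r+\ell)=1+a^j_1+\dots+a^j_\ell$ for $\ell\in[d]$, and let $g_j$ be constant afterwards. Put
\[
 \theta_0=r,\qquad\theta_r=2r,\qquad\theta_{2r+\ell-1}=r+t_\ell+\sum_jg_j(2r+\ell-1)\quad(\ell\in[d]),
\]
and let all other $\theta_i$ be $0$. For $i=0$, condition~\eqref{eq:clock} says that $s_0=0$. For $i=r$ it then says that $s_j=1$ on a set $J$ of $r$ indices. For $i=2r+\ell-1$ it then says that $\sum_{j\in J}a^j_\ell\ge t_\ell$.

The graph has polynomial size, and $C$ is a twin cover of size $3r+d$. For the instances arising from $k$-SUM this is $6k$. Together with Section~\ref{sec:tcalg}, this proves Theorem~\ref{thm:tc}.

\subsection{Cluster Vertex Deletion}

Ganian, Klute, and Ordyniak~\cite{GKO} proved that MRSS, with unary input, is W[1]-hard parameterized by $r+d$. We derive Theorem~\ref{thm:cvd} from this. Each vector gets a clique that needs $s$ seeds in any case, and one more seed activates it early.

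\subsubsection{Construction}

Put
\[
 \sigma_\ell=1+\sum_ja^j_\ell,\qquad \sigma=\sum_\ell\sigma_\ell,\qquad w=\sigma+2r+4,\qquad s=w-r-2,\qquad b=qs+r.
\]
The deletion set consists of a set $P$ of $2r+2$ \emph{starters}, \emph{checkers} $c_1,\dots,c_d$, and a vertex $y$ adjacent to all checkers.

For each $j\in[q]$ add a clique $K_j=Z_j\cup W_j$ with $|Z_j|=|W_j|=w$. Join $Z_j$ to $P\cup\{y\}$. Choose disjoint subsets of $W_j$ of sizes $a^j_1,\dots,a^j_d$, and join the $\ell$-th one to $c_\ell$. For each $\ell\in[d]$ add $\sigma_\ell$ vertices adjacent to exactly $P\cup\{c_\ell\}$. Let $D$ be the set of all these vertices, and let $Z=\bigcup_jZ_j$. The thresholds are as follows.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Vertices & Degree & Threshold\\ \hline
$Z_j$ & $2w+2r+2$ & $w+r+1$\\
$W_j$ & $2w-1$ or $2w$ & $w$\\
$D$ & $2r+3$ & $r+2$\\ \hline
$P$ & $qw+\sigma$ & $b$\\
$c_\ell$ & $2\sigma_\ell$ & $\sigma_\ell+t_\ell$\\
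$y$ & $qw+d$ & $qs+r(w-s)+d$\\ \hline
\end{tabular}
\end{center}

The first three rows are majority thresholds. Since $2s=w+\sigma$, each vertex $v$ in the last three rows has $2f(v)\ge\deg(v)$. As in~\cite{DKT}, we attach to it $2f(v)-\deg(v)$ pendant vertices of threshold $1$. Now all thresholds are majority thresholds, and the cluster vertex deletion number is at most $2r+d+3$.

The pendant vertices do not change the answer. A pendant seed can be replaced by its neighbor, and a pendant non-seed is activated only after its neighbor. So we ignore them below.

\subsubsection{Vectors Give Target Set}

Let $J$ be a solution with $|J|=r$. Seed $s+1$ vertices of $Z_j$ for $j\in J$, and $s$ vertices of every other $Z_j$. Then $P$ is activated, followed by $D$. For $j\in J$, a non-seed of $Z_j$ now has $s+1+|P|=w+r+1$ active neighbors. So $Z_j$ is activated, and then $W_j$. Each checker has at least $\sigma_\ell+t_\ell$ active neighbors and is activated, and then so is $y$. Now the non-seeds of the remaining sets $Z_j$ have $s+|P|+1=w+r+1$ active neighbors. Hence all cliques are activated.

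\subsubsection{Target Set Gives Vectors}

Let $S$ be a target set with $|S|\le b$. Even if all of $V\setminus K_j$ is active, a vertex of $K_j$ needs at least $s$ active neighbors inside $K_j$. So each clique contains at least $s$ seeds. Consequently, a vertex of $K_j$ has at most $s+r$ neighbors in $S$, and at most $r$ seeds lie outside the cliques.

Suppose $|S\cap(Z\cup D)|<b$, and let $X=S\cup\{c_1,\dots,c_d\}$. The number of neighbors in $X$ is less than $b$ for a starter, at most $s+r+1=w-1$ for a clique vertex, at most $r+1$ for a vertex of $D$, and at most $b+d<f(y)$ for $y$. So $X$ is closed. It does not contain $P$, a contradiction. Hence $S\subseteq Z\cup D$.

Let $J=\{j:|S\cap Z_j|>s\}$, so $|J|\le r$. Suppose $\sum_{j\in J}a^j_\ell<t_\ell$ for some $\ell$, and let
\[
 X=S\cup P\cup D\cup\bigcup_{j\in J}K_j\cup\{c_{\ell'}:\ell'\ne\ell\}.
\]
For $j\notin J$, a vertex of $Z_j\setminus S$ has $s+|P|=w+r$ neighbors in $X$, and a vertex of $W_j$ has at most $s+1<w$. The checker $c_\ell$ has fewer than $\sigma_\ell+t_\ell$, and $y$ has at most $qs+r(w-s)+d-1$. Thus $X$ is closed, a contradiction. So $J$ solves the MRSS instance, which proves Theorem~\ref{thm:cvd}.

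\section{Conclusions}

Unless $\mathrm{P}=\mathrm{NP}$, no bound on the modular-width makes \MAJ polynomial. The processes in the reductions of~\cite{DKT} end after a constant number of rounds, whereas our clock needs a phase for every constraint. By the algorithms of~\cite{CCGMV,Hartmann}, both many rounds and large thresholds are necessary for hardness on cographs.

For neighborhood diversity $k$, a gap of a factor $n$ remains in Theorem~\ref{thm:nd}. The lower bound matches the number of candidate sets but not the cost of testing one. We also do not know whether this parameterization belongs to W[2], or whether the problem is polynomial on unit interval graphs.

\begin{thebibliography}{99}

\bibitem{ALW} A.~Abboud, K.~Lewi, and R.~Williams. Losing weight by gaining edges. In \emph{ESA}, 2014.

\bibitem{BHLN} O.~Ben-Zwi, D.~Hermelin, D.~Lokshtanov, and I.~Newman. Treewidth governs the complexity of target set selection. \emph{Discrete Optim.} 8:87--96, 2011.

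\bibitem{BEPR} S.~Bessy, S.~Ehard, L.~D. Penso, and D.~Rautenbach. Dynamic monopolies for interval graphs with bounded thresholds. \emph{Discrete Appl. Math.} 260:256--261, 2019.

\bibitem{BLS} A.~Brandstädt, V.~B. Le, and J.~P. Spinrad. \emph{Graph Classes: A Survey}. SIAM, 1999.

\bibitem{CNNW} M.~Chopin, A.~Nichterlein, R.~Niedermeier, and M.~Weller. Constant thresholds can make target set selection tractable. \emph{Theory Comput. Syst.} 55:61--83, 2014.

\bibitem{CCGMV} F.~Cicalese, G.~Cordasco, L.~Gargano, M.~Milanič, and U.~Vaccaro. Latency-bounded target set selection in social networks. \emph{Theoret. Comput. Sci.} 535:1--15, 2014.

\bibitem{Cygan} M.~Cygan et al. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DKS} M.~Dvořák, D.~Knop, and Š.~Schierreich. On the complexity of target set selection in simple geometric networks. \emph{Discrete Math. Theor. Comput. Sci.} 26(2), 2024.

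\bibitem{DKT} P.~Dvořák, D.~Knop, and T.~Toufar. Target set selection in dense graph classes. arXiv:1610.07530.

\bibitem{GLO} J.~Gajarský, M.~Lampis, and S.~Ordyniak. Parameterized algorithms for modular-width. In \emph{IPEC}, 2013.

\bibitem{Ganian} R.~Ganian. Twin-cover: beyond vertex cover in parameterized algorithmics. In \emph{IPEC}, 2011.

\bibitem{GKO} R.~Ganian, F.~Klute, and S.~Ordyniak. On structural parameterizations of the bounded-degree vertex deletion problem. \emph{Algorithmica} 83:297--336, 2021.

\bibitem{Hartmann} T.~A. Hartmann. Target set selection parameterized by clique-width and maximum threshold. In \emph{SOFSEM}, 2018.

\bibitem{KKT} D.~Kempe, J.~Kleinberg, and É.~Tardos. Maximizing the spread of influence through a social network. In \emph{KDD}, 2003.

\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

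\bibitem{Lampis} M.~Lampis. Algorithmic meta-theorems for restrictions of treewidth. \emph{Algorithmica} 64:19--37, 2012.

\bibitem{NNUW} A.~Nichterlein, R.~Niedermeier, J.~Uhlmann, and M.~Weller. On tractable cases of target set selection. \emph{Soc. Netw. Anal. Min.} 3, 2013.

\bibitem{PW} M.~Pătraşcu and R.~Williams. On the possibility of faster SAT algorithms. In \emph{SODA}, 2010.

\end{thebibliography}
\end{document}
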